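# Multiplicative Noise: Finite Movement and Constant Regret in General Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** With exact feedback, uncoupled learners can achieve constant regret in every finite game. With multiplicative noise, constant regret is known only for variationally stable games, and Hsieh et al. [7] asked whether this restriction can be removed. We show that it can. We first give an example in which one optimistic learner never stops moving and causes linear regret for another. We then design learners whose total squared movement is bounded for every feedback sequence. In every smooth unconstrained convex game, this gives constant expected regret under multiplicative noise, with no knowledge of the game or the noise. The same algorithm has $\tilde O(\sqrt T)$ regret under additive noise and against adversaries. In finite games with $n$ players, $d$ actions and relative noise variance $\sigma^2$, we obtain regret $O((1+\sigma^2)\sqrt n\log d)$ uniformly over time. Linear dependence on $\sigma^2$ is necessary.

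## 1 Introduction

If all players in a game have sublinear regret, their average play approaches a coarse correlated equilibrium (CCE). Against an adversary, the best possible regret after $T$ rounds is of order $\sqrt T$. Self-play is more predictable, and optimistic algorithms lower the regret in general-sum games to $O(T^{1/4})$ [17] and to $\mathrm{polylog}(T)$ [4]. The dependence on $T$ was recently removed altogether [10, 1], and the best bound known for finite games is $O(\sqrt n\log d)$ [14, 6]. All these results require exact feedback.

Additive noise forces regret of order $\sqrt T$, even for one player. *Multiplicative* noise, whose size is proportional to the signal, does not. It arises from randomized updates, coordinate sampling and quantization. Hsieh et al. [7] proved that constant regret is possible under such noise in unconstrained games that are *variationally stable*, a class that includes monotone games. They left open whether that assumption can be avoided, and they deferred constrained action sets to future work. Soleymani and Piliouras [14] likewise ask whether horizon-independent regret survives noisy observations. To our knowledge, nothing better than $\sqrt T$ was known for general games with multiplicative noise. Our **main contributions** are as follows.

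1. We show that the constant-step method of [7] can have linear regret in general games, even without noise (Theorem 3.1).

2. We answer the question of [7] under their remaining assumptions. A parameter-free algorithm has constant expected regret in every smooth unconstrained convex game (Corollary 4.3). Gradients may be unbounded, the noise needs only a second moment, and the game need not have an equilibrium. The algorithm also has $\tilde O(\sqrt T)$ adversarial regret, whereas the adaptive method of [7] loses a polynomial factor there.

3. For finite games we prove a time-uniform regret bound of $O((1+\sigma^2)\sqrt n\log d)$, together with a tail bound (Theorem 5.2). For constant $\sigma$, this matches the best known bound with exact feedback. We also show that the factor $\sigma^2$ is necessary, and that a natural weakening of the noise condition brings back $\sqrt T$ regret (Proposition 5.4).

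## 2 Preliminaries

**Notations.** We write $\|\cdot\|$ for the Euclidean norm and $\Pi_R$ for projection onto the centered ball of radius $R$. We let $[a]^+=\max\{a,0\}$. Products and functions of vectors are taken coordinatewise, and $\mathrm{clip}(f,c)$ projects each coordinate of $f$ onto $[-c,c]$. For distributions $z,z'$, let $\|f\|_z^2=\langle z,f^2\rangle$, and let $H(z,z')=\|\sqrt z-\sqrt{z'}\|$ be the Hellinger distance.

The symbols $C$ and $\lesssim$ hide absolute constants. We write $\mathbb E_t$ for expectation given everything before the feedback of round $t$, and call quantities known at that point *predictable*. Noise may be correlated across players and coordinates. We drop the player index when it is clear.

**Unconstrained Games.** Each of $n$ players chooses $x_i\in\mathbb R^{d_i}$ and has a loss $\ell_i$ that is convex in $x_i$. The gradient $F_i=\nabla_{x_i}\ell_i$ is $L$-Lipschitz in the joint action. In round $t$, player $i$ observes $\hat g_t=g_t+\xi_t$, where $g_t=F_i(x_{1,t},\dots,x_{n,t})$ and
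$$\mathbb E_t\xi_t=0,\qquad \mathbb E_t\|\xi_t\|^2\le\tau^2+\sigma^2\|g_t\|^2. \tag{1}$$
The noise is multiplicative when $\tau=0$. This is the model of [7] without variational stability. By convexity, the regret against all comparators of norm at most $D$ is bounded by
$$\mathrm{Reg}^T(D)=\max_{\|p\|\le D}\sum_{t=1}^T\langle g_t,x_t-p\rangle .$$

**Finite Games.** Each player has $d\ge2$ actions and a utility $U_i$ with values in $[0,1]$. At a mixed profile, the *advantage* of action $a$ for player $i$ is $r_t(a)=U_i(a,x_{-i,t})-U_i(x_{i,t},x_{-i,t})$. Thus $\langle x_t,r_t\rangle=0$ for that player, and her regret is $\mathrm{Reg}^T=\max_a\sum_{t\le T}r_t(a)$. She observes $\hat r_t=r_t+\xi_t$, where
$$\mathbb E_t\xi_t=0,\qquad \mathbb E_t\,\xi_t(a)^2\le\sigma^2\big(r_t(a)^2+\|r_t\|_{x_t}^2\big)\quad\text{for all }a. \tag{2}$$
Condition (2) covers, for example:

- feedback that arrives with probability $p$ and is then rescaled by $1/p$, with $\sigma^2=1/p-1$;
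- unbiased rounding of each coordinate to a signed power of two, with $\sigma^2\le1$;
- observing only the expected payoff difference between a uniformly random action and an action drawn from $x_t$, with $\sigma^2=d$ after importance weighting.

## 3 Instability of Optimistic Gradient Methods

The method OG+ of [7] starts from $z_1=0$ and $\hat g_0=0$. It plays $x_t=z_t-\gamma\hat g_{t-1}$ and updates $z_{t+1}=z_t-\eta\hat g_t$. Taking $\gamma$ much larger than $\eta$ produces a gain of order $\gamma\|g_t\|^2$ per round, which pays for the noise. The gain requires consecutive gradients to be close, and in a general game this can fail.

**Theorem 3.1.** *For all $\eta>0$ and $\gamma\ge0$, there is a two-player unconstrained game with $L=1$ in which OG+ has linear regret under exact feedback.*

*Proof.* Let $\ell_1=x_1$ and $\ell_2=x_2\frac\eta\pi\cos(\pi(x_1+\gamma)/\eta)$. For $t\ge2$, player 1 plays $-\eta(t-1)-\gamma$, so player 2 sees $g_t=(-1)^{t-1}\eta/\pi$. Her regret against $0$ is
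$$\frac\eta2\sum_t g_t^2-\frac\eta2\Big(\sum_t g_t\Big)^2-\gamma\sum_t g_tg_{t-1}=\Big(\frac\eta2+\gamma\Big)\frac{\eta^2}{\pi^2}\,T-O(1).\qquad\square$$

Player 1 does very well here, and her movement is what harms player 2. Noise adds a second source of movement: even when $g_t$ is constant, a prediction based on one sample can jump by about $\gamma\sigma\|g_t\|$ every round. We therefore need a large optimistic correction that moves very little.

## 4 Stabilizing Optimism in Unconstrained Games

Our learner plays the sum of two gradient iterates with the same step size $\eta_t$. The first, $z_t$, competes with the comparator. The second, $y_t$, leaks toward zero at rate $\beta_t$. It therefore approximates $-(\eta_t/\beta_t)g_t$, averaged over about $1/\beta_t$ rounds. The large optimistic weight now comes from a long window, and each step stays small.

**Algorithm 1: Slow Optimistic Gradient.** Set $z_1=y_1=0$, $A_0=8$ and $O_0=0$. For $t=1,2,\dots$:

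1. Play $x_t=z_t+y_t$ and observe $\hat g_t$.
2. Set $A_t=A_{t-1}+\|\hat g_t\|^2$, $\ \eta_t=1/(\sqrt{A_t}\log A_t)$, $\ \beta_t=A_{t-1}^{-1/3}$ and $R_t=\log(e+O_{t-1})$.
3. Set $z_{t+1}=\Pi_{R_t}(z_t-\eta_t\hat g_t)$ and $O_t=O_{t-1}+[\|z_t-\eta_t\hat g_t\|-R_t]^+/\eta_t$.
4. Set $y_{t+1}=\Pi_1\big((1-\beta_t)y_t-\eta_t\hat g_t\big)$.

The counter $O_t$ records how hard the feedback has pushed against the boundary, and the radius grows in response.

**Lemma 4.1.** *For every feedback sequence, Algorithm 1 satisfies $\sum_{t\ge1}\|x_{t+1}-x_t\|^2\le5$.*

This bound holds surely, whatever the other players do. We can therefore analyze each player separately. Let $\psi(a)=\sqrt a\log^3a$.

**Theorem 4.2.** *Run Algorithm 1 against a predictable sequence $(g_t)$ with unbiased feedback. Set $g_0=0$, and let $D\ge0$ and $T\ge1$.*

*(a) Suppose that (1) holds and that $\sum_t\|g_t-g_{t-1}\|^2\le V$ surely, for a constant $V\ge1$. With $M=D^2+\sqrt V$,*
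$$\mathbb E\,\mathrm{Reg}^T(D)\lesssim(1+\sigma^2)^4VM^5+De^D+M\,\psi(8+\tau^2T).$$

*(b) Suppose only that $\mathbb E_t\|\hat g_t\|^2\le G^2$. Then $\mathbb E\,\mathrm{Reg}^T(D)\lesssim(1+D^2)\,\psi(8+G^2T)+De^D$.*

The proof is in Appendix B. Its key step compares two growth rates in the accumulated squared feedback $S$. The costs are of order $\sqrt S\,\mathrm{polylog}(S)$. Under multiplicative noise, $y_t$ earns at least a constant times $S^{2/3}$ in expectation. The difference is bounded whatever the constants are, which is why no tuning is needed.

By Lemma 4.1 and the Lipschitz condition, part (a) applies in self-play with $V=1+\|F_i(0)\|^2+5nL^2$. This gives our first main result.

**Corollary 4.3.** *Let all players run Algorithm 1 in any game from the unconstrained model of Section 2. Under multiplicative noise, $\sup_T\mathbb E\,\mathrm{Reg}_i^T(D)<\infty$ for every player $i$ and every $D$. Under the general noise (1), the expected regret is $O(\sqrt T\log^3T)$.*

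**Remark 4.4.** Separating the optimistic weight from the step size is due to [8, 7]. Slowing down successful players is the principle of cautious optimism [15], and exponentially averaged predictions appear in [10]. Square-summable adaptive steps were studied in [9], and growing artificial constraints in [3]. What we add is a predictor with surely bounded movement whose gain still outgrows every cost.

## 5 Stabilizing Optimism in Finite Games

On the simplex, $z$ is updated by exponential weights and $y$ acts multiplicatively, as in [14]. We lower the step sizes only at restarts. Restarts, and the Lipschitz continuity of normalization away from the origin, were used to stabilize predictive Regret Matching$^+$ in [5]. We use both, with restarts that become gentler over time so that their total movement is finite.

Fix $\Lambda\ge\log(ed)$. Epoch $k\ge1$ uses the parameters
$$\rho_k=\frac{8^{-k}}{4\sqrt n},\qquad\eta_k=\frac{\rho_k}{k^2},\qquad\beta_k=4^{-k},\qquad\gamma_k=\frac{\eta_k}{\beta_k},\qquad N_k=n\Lambda k^2\,64^k .$$

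**Algorithm 2: Slow Optimistic Hedge.** Set $k=1$, $z=\mathbf 1/d$, $y=0$ and $Q=0$. In each round:

1. Play $x=z(1+y)/\langle z,1+y\rangle$ and observe $\hat r$.
2. Set $\bar r=\mathrm{clip}(\hat r,1/(8\rho_k))$, $\ s=\bar r+25\rho_k\bar r^2$ and $Q\leftarrow Q+\|\bar r\|_z^2$.
3. Set $z\leftarrow ze^{\eta_ks}/\langle z,e^{\eta_ks}\rangle$ and $y\leftarrow\mathrm{clip}((1-\beta_k)y+\eta_k\bar r,\gamma_k)$.
4. If $Q\ge N_k$, restart: set $z\leftarrow(1-2^{-k})z+2^{-k}\mathbf 1/d$, $\ y\leftarrow0$, $\ Q\leftarrow0$ and $k\leftarrow k+1$.

If $\sigma>1$, all players hold their strategies fixed for blocks of $\lceil\sigma^2\rceil$ rounds and use the average feedback of each block. The players thus need to know $n$ and an upper bound on $\sigma$. The quadratic term in $s$ is a second-order correction of the kind used in [2]. Here it offsets both the clipping bias and the random error in each action's estimate.

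**Lemma 5.1.** *For every feedback sequence, Algorithm 2 satisfies $\sum_{t\ge1}H(x_{t+1},x_t)^2\lesssim\Lambda$.*

**Theorem 5.2.** *Assume (2).*

*(a) Let all players run Algorithm 2. For each player $i$ and each $\lambda\ge1$, with probability at least $1-e^{-\lambda\Lambda}$,*
$$\sup_T\mathrm{Reg}_i^T\le(1+\sigma^2)\sqrt n\,\Lambda\,e^{C\sqrt\lambda}.$$

*(b) Let $\sigma\le1$ and let the opponents play arbitrary predictable strategies. With probability at least $1-e^{-\Lambda}$, we have $\mathrm{Reg}^T\lesssim\sqrt n\,\Lambda+\sqrt{T\Lambda}\log^2T$ for all $T\ge2$.*

The proof is in Appendix D. In units of $\sqrt n\Lambda$, epoch $k$ costs about $k^38^k$, while a completed epoch earns about $32^k$. Each completed epoch soon pays for the next one. Integrating the tail bound, or taking a union bound over players, gives the following.

**Corollary 5.3.** *With $\Lambda=\log(ed)$, every player satisfies*
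$$\mathbb E\sup_T[\mathrm{Reg}_i^T]^+\lesssim(1+\sigma^2)\sqrt n\log d .$$
*With $\Lambda=\log(end/\delta)$, with probability at least $1-\delta$ and for all $T$, the average of the first $T$ product distributions is an $O\big((1+\sigma^2)\sqrt n\log(nd/\delta)/T\big)$-CCE.*

We conclude with two lower bounds. They hold for a single player who learns her utilities only through the feedback.

**Proposition 5.4.** *Fix any algorithm and any horizon $T$.*

*(a) Some two-action instance satisfying (2) causes expected regret $\Omega(\min\{T,1+\sigma^2\})$.*

*(b) If the variance bound in (2) is replaced by $\sigma^2\|r_t\|_\infty^2$, some three-action instance causes expected regret $\Omega(\min\{T,\sigma\sqrt T\})$.*

## 6 Conclusion

Constant regret under multiplicative noise does not require variational stability. It is enough that every player moves a finite total squared distance and collects an optimistic gain that outgrows her learning costs.

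Our results have several limitations. The unconstrained bound holds in expectation, as in [7], and it is exponential in the comparator norm, whereas theirs is polynomial. The absolute constants are large. We do not prove that the full product $\sigma^2\sqrt n\log d$ is optimal, and we do not treat bandit feedback. Future directions include swap regret, extensive-form games, and a finite-game algorithm that adapts to an unknown noise level.

## A Proof of Lemma 4.1

Let $h(a)=\sqrt a\log a$, so that $\eta_t=1/h(A_t)$. Since $h$ is increasing,
$$\sum_t\eta_t^2\|\hat g_t\|^2\le\int_8^\infty\frac{da}{a\log^2a}<\frac12 .$$
The radii are nondecreasing and projections are nonexpansive. Hence $\|z_{t+1}-z_t\|\le\eta_t\|\hat g_t\|$ and $\|y_{t+1}-y_t\|\le\beta_t\|y_t\|+\eta_t\|\hat g_t\|$.

By convexity, $\|y_{t+1}\|^2\le(1-\beta_t)\|y_t\|^2+\eta_t^2\|\hat g_t\|^2/\beta_t$. Multiplying by $\beta_t\ge\beta_{t+1}$ gives
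$$\beta_{t+1}\|y_{t+1}\|^2+\beta_t^2\|y_t\|^2\le\beta_t\|y_t\|^2+\eta_t^2\|\hat g_t\|^2 .$$
Summing yields $\sum_t\beta_t^2\|y_t\|^2\le1/2$. Minkowski's inequality now gives $\sum_t\|x_{t+1}-x_t\|^2\le9/2$. $\square$

## B Proof of Theorem 4.2

Sums run over $t\le T$. We use two standard facts: $\sum\eta_t\|\hat g_t\|^2\le2\sqrt{A_T}$, and $\sum(a_t-a_{t+1})/\eta_t\le h(A_T)\max_{t\le T}a_t$ for nonnegative $a_t$. We also set $\eta_0=1/h(A_0)$.

**Lemma B.1.** *For every feedback sequence and every $\|p\|\le D$,*
$$\sum\langle\hat g_t,z_t-p\rangle\lesssim(1+D^2)\psi(A_T)+De^D .$$

*Proof.* Let $o_t=O_t-O_{t-1}$, which lies in $[0,\|\hat g_t\|]$. Then $z_t-\eta_t\hat g_t=z_{t+1}+\eta_to_tz_{t+1}/R_t$, and $\|z_{t+1}\|=R_t$ whenever $o_t>0$. Therefore
$$\|z_t-\eta_t\hat g_t-p\|^2\ge\|z_{t+1}-p\|^2+2\eta_to_t(R_t-D).$$
Expanding the left side and summing, as in [16], gives
$$\sum\langle\hat g_t,z_t-p\rangle\le(R_T^2+D^2)\,h(A_T)+\sqrt{A_T}+\sum(D-R_t)o_t .$$
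The rounds with $R_t<D+1$ form an initial segment, and their $o_t$ sum to at most $e^{D+1}+\sqrt{A_T}$. Since $R_t\ge1$,
$$\sum(D-R_t)o_t=\sum(D+1-R_t)o_t-O_T\le D\big(e^{D+1}+\sqrt{A_T}\big)-O_T .$$
Write $h=h(A_T)$, so that $e\le h\le A_T$. Then $R_T\le\log h+\log(1+O_T/h)$. The function $2\log^2(1+u)-u$ is bounded above on $u\ge0$, so $hR_T^2-O_T\lesssim h\log^2h\le\psi(A_T)$. $\square$

**Lemma B.2.** *For every $w$ with $\|w\|\le1$,*
$$\langle\hat g_t,y_t-w\rangle\le\frac{(1-\beta_t)\|y_t-w\|^2-\|y_{t+1}-w\|^2}{2\eta_t}+\eta_t\|\hat g_t\|^2+\frac{\beta_t}{2\eta_t}\|w\|^2 .$$

*Proof.* We have $\|y_{t+1}-w\|^2\le\|y_t-w-(\beta_ty_t+\eta_t\hat g_t)\|^2$. Expand the right side using $2\langle y_t,y_t-w\rangle=\|y_t\|^2+\|y_t-w\|^2-\|w\|^2$. Since $\beta_t\le1/2$, we also have $\|\beta_ty_t+\eta_t\hat g_t\|^2\le\beta_t\|y_t\|^2+2\eta_t^2\|\hat g_t\|^2$. Rearranging gives the claim. $\square$

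**From estimated to true regret.** By Lemma 4.1, $\|x_t\|\le\sqrt{5t}$, so $\mathbb E\langle\xi_t,x_t\rangle=0$. Hence
$$\mathbb E\,\mathrm{Reg}^T(D)\le\mathbb E\max_{\|p\|\le D}\sum\langle\hat g_t,z_t-p\rangle+\mathbb E\sum\langle\hat g_t,y_t\rangle+D\,\mathbb E\Big\|\sum\xi_t\Big\|. \tag{3}$$
To take expectations of $\psi$, define $\varphi(u)=\psi((u+e^{11})^{3/2})$ for $u\ge0$. This function is positive, increasing and concave, hence subadditive. It satisfies $\psi(a)\le\varphi(a^{2/3})\lesssim\psi(a)$ for $a\ge8$, and $\varphi(u)\lesssim1+u^{4/5}$.

**Proof of part (b).** Lemma B.2 with $w=0$ gives $\sum\langle\hat g_t,y_t\rangle\lesssim h(A_T)$. The last term of (3) is at most $DG\sqrt T$. By Jensen's inequality, $\mathbb E\psi(A_T)\le\varphi((8+G^2T)^{2/3})$. Lemma B.1 completes the proof. $\square$

**Proof of part (a).** Define
$$P_t=\sum_{s\le t}(\|g_s\|^2+\tau^2),\qquad B_t=A_{t-1}+P_t,\qquad S_t=A_t+P_t,\qquad K=2V^{1/4}.$$
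The sequence $B_t$ is predictable and nondecreasing. By Cauchy–Schwarz,
$$\|g_t\|^2=\sum_{s\le t}\langle g_s-g_{s-1},g_s+g_{s-1}\rangle\le2\sqrt{VP_t},$$
so $\|g_t\|\le KB_t^{1/4}$. The following vectors are therefore predictable and lie in the unit ball:
$$w_t=-\frac{g_t}{KB_t^{1/3}},\qquad w_t'=-\frac{g_{t-1}}{KB_t^{1/3}}.$$
Set $w_0=0$.

*Step 1: $y_t$ competes with $w_t$.* By Young's inequality, and since all vectors involved lie in the unit ball,
$$(1-\beta_t)\|y_t-w_t\|^2\le\|y_t-w_{t-1}\|^2+4\|w_t'-w_{t-1}\|+\|w_t-w_t'\|^2/\beta_t .$$
The last term is at most $\|g_t-g_{t-1}\|^2/K^2$, and these quantities sum to at most $\sqrt V/4$. The middle term vanishes for $t=1$. For $t\ge2$,
$$\|w_t'-w_{t-1}\|\le B_{t-1}^{1/4}\big(B_{t-1}^{-1/3}-B_t^{-1/3}\big)\le\frac13\int_{B_{t-1}}^{B_t}b^{-13/12}\,db,$$
and these integrals sum to at most $4$. Next, $\beta_t/\eta_{t-1}\le B_t^{1/6}\log S_T$, so
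$$\sum\frac{\beta_t}{\eta_t}\|w_t\|^2\le\sum\Big(\frac1{\eta_t}-\frac1{\eta_{t-1}}\Big)+\log S_T\sum\frac{\|g_t\|^2}{\sqrt{B_t}}\le3h(S_T).$$
Applying Lemma B.2 with $w=w_t$ and summing, we obtain surely
$$\sum\langle\hat g_t,y_t\rangle\le\sum\langle\hat g_t,w_t\rangle+C\sqrt V\,h(S_T). \tag{4}$$

*Step 2: the gain.* Since $w_t$ is predictable,
$$\Gamma:=-\mathbb E\sum\langle\hat g_t,w_t\rangle=\frac1K\,\mathbb E\sum\|g_t\|^2B_t^{-1/3}\ge0 .$$
Concavity gives $S_t^{2/3}\le B_t^{2/3}+\|\hat g_t\|^2B_t^{-1/3}$. Since $S_{t-1}\le B_t$, we also have
$$S_{t-1}^{2/3}\ge S_{t-1}B_t^{-1/3}=B_t^{2/3}-(\|g_t\|^2+\tau^2)B_t^{-1/3}.$$
Subtract the two bounds, apply (1), and sum using $B_t\ge\tau^2t$. With $\kappa=(2+\sigma^2)K$, this gives
$$\mathbb E\,S_T^{2/3}\le4+3(\tau^2T)^{2/3}+\kappa\Gamma .$$
By Jensen's inequality and subadditivity of $\varphi$,
$$\mathbb E\,\psi(S_T)\lesssim\psi(8+\tau^2T)+(\kappa\Gamma)^{4/5}. \tag{5}$$

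*Step 3: the noise.* We use the argument of [12]. Run projected gradient ascent on the unit ball against the vectors $\xi_t$, with steps $(\sum_{s\le t}\|\xi_s\|^2)^{-1/2}$. Its iterates $q_t$ are predictable, and its regret bound reads
$$\Big\|\sum\xi_t\Big\|\le\sum\langle\xi_t,q_t\rangle+3\Big(\sum\|\xi_t\|^2\Big)^{1/2}.$$
Since $\sum\|\xi_t\|^2\le2S_T$, we get $\mathbb E\|\sum\xi_t\|\le3\,\mathbb E\sqrt{2S_T}$.

Substituting this bound, Lemma B.1, (4) and (5) into (3) gives
$$\mathbb E\,\mathrm{Reg}^T(D)\le CM\psi(8+\tau^2T)+CDe^D+CM(\kappa\Gamma)^{4/5}-\Gamma .$$
For $a,\Gamma\ge0$ we have $a\Gamma^{4/5}-\Gamma\le a^5$. The last two terms therefore total at most $CM^5\kappa^4\lesssim(1+\sigma^2)^4VM^5$. $\square$

## C Proof of Lemma 5.1

Fix an epoch and drop the index $k$. Let $z_t^+$ and $y_t^+$ be the values after step 3, before any restart. Let $Y_t=\|\bar r_t\|_{z_t}^2$. The parameters satisfy
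$$\rho\le\tfrac1{32},\qquad\gamma\le\tfrac18,\qquad\gamma^2\le\beta\le\tfrac14 .$$
Moreover $|s_t|\le5|\bar r_t|$ and $|\eta s_t|\le1$ coordinatewise. Each $Y_t$ is at most $(8\rho)^{-2}\le N$, so the $Y_t$ of the epoch sum to at most $2N$.

**Change of weights.** We have $|e^{\eta s_t}-1|\le10\eta|\bar r_t|$. The normalizer $Z_t=\langle z_t,e^{\eta s_t}\rangle$ therefore satisfies $|Z_t-1|\le10\eta\sqrt{Y_t}$, and also $Z_t\ge1/e$. It follows that
$$H(z_t^+,z_t)\le\chi_t:=\|z_t^+/z_t-1\|_{z_t}\lesssim\eta\sqrt{Y_t}.$$
For every vector $f$ with $\|f\|_\infty\le2\gamma$, Cauchy–Schwarz and Young's inequality give
$$\|f\|_{z_t^+}^2\le\|f\|_{z_t}^2+2\gamma\chi_t\|f\|_{z_t}\le(1+\beta/2)\|f\|_{z_t}^2+C\eta^2Y_t, \tag{6}$$
where we used $\gamma^2\le\beta$.

**Movement of $y$.** By convexity, $(y_t^+)^2\le(1-\beta)y_t^2+\eta^2\bar r_t^2/\beta$. Together with (6), this gives
$$\|y_t^+\|_{z_t^+}^2\le(1-\beta/2)\|y_t\|_{z_t}^2+C\eta^2Y_t/\beta .$$
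The epoch starts from $y=0$, so $\beta^2\sum\|y_t\|_{z_t}^2\lesssim\eta^2N$. Since $|y_t^+-y_t|\le\beta|y_t|+\eta|\bar r_t|$, we obtain $\sum\|y_t^+-y_t\|_{z_t}^2\lesssim\eta^2N$.

**Movement of $x$.** The vector $\sqrt x$ is the Euclidean normalization of $\sqrt{z(1+y)}$, whose norm is at least $\sqrt{7/8}$. Normalization is Lipschitz on such vectors. Thus any two states $(z,y)$ and $(z',y')$ with $\|y\|_\infty,\|y'\|_\infty\le1/8$ satisfy
$$H(x',x)\lesssim H(z',z)+\|y'-y\|_z .$$
The updates in epoch $k$ therefore contribute $O(\eta_k^2N_k)=O(\Lambda/k^2)$ to the total squared movement. The restart changes $z$ by at most $2^{1-k}$ in $\ell_1$ norm, and hence in squared Hellinger distance. It changes $y$ by at most $\gamma_k\le2^{-k}$ in each coordinate. Both contributions are summable over $k$. $\square$

## D Proof of Theorem 5.2

Averaging the noise over a block of $m=\lceil\sigma^2\rceil$ rounds divides its variance bound by $m$. The true regret is at most $m$ times the regret over completed blocks, plus $m$. We may therefore assume $\sigma\le1$.

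We keep the notation of Appendix C and set $v_t=\|r_t\|_{z_t}^2\le1$. Since $x_t\le2z_t$, condition (2) gives $\mathbb E_t\xi_t(a)^2\le r_t(a)^2+2v_t$.

**Lemma D.1.** *Let $b_t=\mathbb E_t\bar r_t-r_t$. Then, for every action $a$,*
$$\langle z_t,|b_t|\rangle\le12\rho v_t,\qquad v_t/4\le\mathbb E_tY_t\le4v_t,\qquad\mathbb E_t\,e^{\rho(r_t(a)-s_t(a))}\le e^{9\rho^2v_t}.$$

*Proof.* Drop $t$ and $a$. The clipping level $c=1/(8\rho)$ is at least $4$, and $|r|\le1$. Hence $|\hat r-\bar r|\le[|\xi|-(c-1)]^+\le4\rho\xi^2$. This gives $|b|\le4\rho(r^2+2v)$, and averaging under $z$ proves the first claim.

It also gives $|b|\le|r|/8+v/4$. Therefore $\frac78|r|\le|\mathbb E\bar r|+v/4$, and so
$$r^2\le3\,\mathbb E\bar r^2+v/6 . \tag{7}$$
Averaging (7) under $z$ gives $v\le4\,\mathbb EY$. The upper bound on $\mathbb EY$ follows from $\mathbb E\bar r^2\le\mathbb E\hat r^2\le2r^2+2v$.

For $|u|\le1/8$ we have $e^{-u-25u^2}\le1-u-16u^2$. To see this, apply $-\log(1-w)\le w+w^2$ to $w=u+16u^2$, which satisfies $w\le3/8$ and $|w|\le3|u|$. Taking $u=\rho\bar r$ and using (7),
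$$\log\mathbb E\,e^{\rho(r-s)}\le-\rho b-16\rho^2\,\mathbb E\bar r^2\le\rho^2\big(4r^2+8v-16\,\mathbb E\bar r^2\big)\le9\rho^2v.\qquad\square$$

**Step 1: concentration.** Ville's inequality [13] says that a nonnegative supermartingale starting at $1$ ever exceeds $e^u$ with probability at most $e^{-u}$. It yields the following form of Freedman's inequality (see [11]). If $(X_t)$ are martingale differences with $\theta X_t\le1$, then with probability at least $1-e^{-u}$, every partial sum satisfies
$$\sum X_t\le\theta\sum\mathbb E_tX_t^2+u/\theta .$$

Membership of a round in epoch $k$ is predictable, so both inequalities apply within the epoch. Let $u=\lambda\Lambda+k+2$ and $\varepsilon_t=y_t-\gamma r_t$. Below, sums run over an arbitrary initial segment of the epoch, and $Q=\sum Y_t$ and $W=\sum v_t$. Except with probability $6e^{-u}$, all initial segments satisfy
$$\sum\big(r_t(a)-s_t(a)\big)\le9\rho W+\frac{u+\log d}{\rho}\quad\text{for all }a, \tag{8}$$
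$$\sum\langle z_t,q_t(\bar r_t-r_t)\rangle\le16\rho W+\frac u\rho\quad\text{for }q_t\equiv\mathbf 1,\ q_t=\varepsilon_t\text{ and }q_t=y_t, \tag{9}$$
$$W\le8Q+\frac u{4\rho^2},\qquad Q\le6W+\frac u{32\rho^2}. \tag{10}$$

These follow from Lemma D.1 in this way.

- For (8), apply Ville's inequality to $\frac1d\sum_a\exp\big(\rho\sum(r_t(a)-s_t(a)-9\rho v_t)\big)$.
- For (9), take $\theta=\rho$ and $X_t=\langle z_t,q_t(\bar r_t-\mathbb E_t\bar r_t)\rangle$. Since $\|q_t\|_\infty\le1$, we have $\mathbb E_tX_t^2\le4v_t$, and the bias adds at most $12\rho W$.
- For (10), take $\theta=32\rho^2$ and $X_t=\pm(Y_t-\mathbb E_tY_t)$. Then $\theta\,\mathbb E_tX_t^2\le\mathbb E_tY_t/2$.

The failure probabilities sum over $k$ to at most $e^{-\lambda\Lambda}$. From now on, assume (8)–(10) in every epoch. Define
$$\Xi_k=\lambda\sqrt n\,\Lambda\,k^38^k .$$
Using $Q\le2N$ and (10), we have
$$\rho(Q+W)+\frac{u+\log d}\rho+\frac{k+\log d}\eta\lesssim\Xi_k . \tag{11}$$

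**Step 2: exponential weights.** At the start of the epoch, $z(a)\ge2^{-k}/d$. In each round, $\log Z_t\le\eta\langle z_t,s_t\rangle+\eta^2\|s_t\|_{z_t}^2$. Since no weight exceeds $1$,
$$\sum s_t(a)\le\frac{k+\log d}\eta+\sum\langle z_t,\bar r_t\rangle+50\rho Q .$$
The identity $\langle x_t,r_t\rangle=0$ means that $\langle z_t,r_t\rangle=-\langle z_t,y_tr_t\rangle$. Combining these facts with (8), (9) and (11),
$$\max_a\sum r_t(a)\le C\Xi_k-\sum\langle z_t,y_tr_t\rangle . \tag{12}$$

**Step 3: tracking in self-play.** Each $r_t(a)$ is the expectation of a fixed $[-1,1]$-valued function under the product distribution of play. The $\ell_1$ distance is at most twice the Hellinger distance, and squared Hellinger distance is subadditive over products. Lemma 5.1 therefore gives, surely and over all time,
$$\sum_{t\ge1}\|r_{t+1}-r_t\|_\infty^2\le4\sum_j\sum_{t\ge1}H(x_{j,t+1},x_{j,t})^2\le V:=Cn\Lambda .$$
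This route to the factor $\sqrt n$ is also used in [14].

Let $f_t=y_t^+-\gamma r_t$. The vector $\gamma r_t$ lies in the clipping box, and $\beta\gamma=\eta$. Hence $|f_t|\le|(1-\beta)\varepsilon_t+\eta(\bar r_t-r_t)|$ coordinatewise, and
$$\|f_t\|_{z_t}^2\le(1-\beta)^2\|\varepsilon_t\|_{z_t}^2+2(1-\beta)\eta\,\langle z_t,\varepsilon_t(\bar r_t-r_t)\rangle+2\eta^2(Y_t+v_t). \tag{13}$$
In the first round of the epoch, $\|\varepsilon_t\|_\infty\le\gamma$. Afterwards $\varepsilon_{t+1}=f_t-\gamma(r_{t+1}-r_t)$, so Young's inequality gives
$$\sum\|\varepsilon_t\|_{z_t}^2\le\gamma^2+\frac{3\gamma^2V}\beta+(1+\beta/2)\sum\|f_t\|_{z_t^+}^2 .$$
Apply (6), (13), (9) and (11) to the last sum. Since $(1+\beta/2)^2(1-\beta)^2\le1-\beta/2$, we obtain
$$\frac\beta2\sum\|\varepsilon_t\|_{z_t}^2\lesssim\frac{\gamma^2V}\beta+\eta\,\Xi_k .$$
Divide by $\beta\gamma=\eta$, and note that $\gamma V/\beta^2\lesssim\sqrt n\Lambda8^k$. This gives $\frac1{2\gamma}\sum\|\varepsilon_t\|_{z_t}^2\lesssim\Xi_k$. Finally,
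$$\langle z_t,y_tr_t\rangle=\gamma v_t+\langle z_t,\varepsilon_tr_t\rangle\ge\frac\gamma2v_t-\frac1{2\gamma}\|\varepsilon_t\|_{z_t}^2 .$$
Substituting into (12) yields
$$\max_a\sum r_t(a)\le C\Xi_k-\frac\gamma2W . \tag{14}$$

**Step 4: proof of part (a).** Suppose that epoch $k\ge3\sqrt\lambda$ is completed, so that $Q\ge N_k$. Then $u\le\Lambda k^2$, which gives $u/(32\rho^2)\le N_k/2$. By (10),
$$W\ge N_k/12,\qquad\text{and hence}\qquad\frac\gamma2W\ge\frac{\sqrt n\,\Lambda\,32^k}{96}. \tag{15}$$
Let round $T$ belong to epoch $K$. Summing (14) over the epochs,
$$\mathrm{Reg}^T\le\sqrt n\,\Lambda\Big(C\lambda K^38^K-\frac{32^{K-1}}{96}\,\mathbf 1\{K-1\ge3\sqrt\lambda\}\Big).$$
For a large enough absolute constant $C_1$, the right side is negative when $K\ge C_1\sqrt\lambda$. For smaller $K$, it is at most $\sqrt n\,\Lambda e^{C\sqrt\lambda}$. $\square$

**Step 5: proof of part (b).** Take $\lambda=1$. Steps 1 and 2 and inequality (15) did not use self-play. Expanding the update of $y$ and applying (6) gives
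$$\|y_t^+\|_{z_t^+}^2\le\|y_t\|_{z_t}^2+2(1-\beta)(1+\beta/2)\,\eta\,\langle z_t,y_t\bar r_t\rangle+C\eta^2Y_t .$$
Summing from $y=0$ yields $-\sum\langle z_t,y_t\bar r_t\rangle\lesssim\eta Q$. By (9) with $q_t=y_t$, and by (11) and (12), the regret up to a round in epoch $K$ is $O(\Xi_K)$.

If $K\le3$, this is $O(\sqrt n\Lambda)$. Otherwise (15) and $v_t\le1$ give $N_{K-1}\le12T$, so $\Xi_K\lesssim\sqrt{T\Lambda}\log^2T$. $\square$

## E Proof of Proposition 5.4

**Part (a).** Draw the utility vector uniformly from $\{(1,0),(0,1)\}$. With probability $p=1/(1+\sigma^2)$ reveal $r_t/p$, and otherwise reveal $0$. This noise satisfies (2).

Until the first revelation, the two instances are indistinguishable, so each such round costs $1/2$ in expectation. No round has negative regret against the better action. The expected regret is therefore at least
$$\frac12\sum_{t=1}^T(1-p)^{t-1}\ge\frac{1-1/e}2\min\{T,1/p\}.$$

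**Part (b).** Assume $\sigma>0$ and let $\Delta=\min\{1,\sigma/(7\sqrt T)\}$. Consider the utility vectors $(1,1-\Delta,0)$ and $(1-\Delta,1,0)$. In both instances $\|r_t\|_\infty\ge1/2$ at every strategy, so independent $N(0,\sigma^2/4)$ noise in each coordinate is admissible.

At any fixed strategy, the two advantage vectors differ by at most $2\Delta$ in each coordinate. The Kullback–Leibler divergence between the two transcripts is thus at most $24T\Delta^2/\sigma^2<1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$.

The regret is at least $\Delta\sum_t(1-x_t(1))$ in the first instance and at least $\Delta\sum_tx_t(1)$ in the second. The two expected regrets therefore sum to at least $\Delta T/2$. $\square$
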